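# Stability of the spectral Crank–Nicolson scheme for weakly hyperbolic systems, without symmetrizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombini, Nishitani and Rauch proved stability and convergence, in Gevrey norms, of the spectral Crank–Nicolson scheme for general weakly hyperbolic systems. We give a short, self-contained proof that uses no symmetrizer and no pseudodifferential calculus. After localization in frequency, the scheme becomes a recursion with a constant matrix, which we solve by Duhamel's formula. The proof also covers a larger range of Gevrey classes, halves the loss of derivatives, and removes a factor $h^{-\nu}$ from the error estimate.

## 1. Introduction

### The scheme and the hypotheses

Consider the Cauchy problem
$$
\partial_tu=G(t)u+f,\qquad u(0)=g,\qquad G(t)=\sum_{\ell=1}^dA_\ell(t,x)\partial_{x_\ell}+B(t,x).\tag{1}
$$
The coefficients are complex $m\times m$ matrices, independent of $x$ outside a fixed compact subset of $\mathbb R^d$.

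Fix $\chi\in C_0^\infty(\mathbb R^d)$ with $0\le\chi\le1$, $\chi=1$ for $|\xi|\le2$, and $\chi=0$ for $|\xi|\ge2\sqrt2$. For $0<h\le1$ and $k>0$ put
$$
\psi(\xi)=\chi(2h\xi),\qquad \Psi=\psi(D),\qquad G_h(t)=\Psi G(t)\Psi,\qquad t_j=jk,
$$
where $D=-i\partial_x$. For data $g,f^j\in L^2$, the spectral Crank–Nicolson scheme is
$$
\frac{u^{j+1}-u^j}{k}=G_h(t_j)\bar u^j+\Psi f^j,\qquad \bar u^j=\frac{u^{j+1}+u^j}2,\qquad u^0=\Psi g.\tag{2}
$$

Let $A(t,x,\xi)=\sum A_\ell(t,x)\xi_\ell$. Fix integers $N\ge\theta\ge0$, and let
$$
H(t,x,\xi,y)=\sum_{|\alpha|\le N}\frac1{\alpha!}D_x^\alpha A(t,x,\xi)\,y^\alpha .
$$
Fix also $0<\rho<1$. A family of functions is *bounded in $G^{1/\rho}$* if its members satisfy $|\partial_x^\alpha Q|\le C^{1+|\alpha|}|\alpha|!^{1/\rho}$ with one constant $C$. We make two assumptions, uniformly on compact time intervals.

**(H)** There are $C_0,c_0,\epsilon_0>0$ such that
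$$
\|e^{isH(t,x,\xi,y)}\|\le C_0\,\epsilon^{-\theta}e^{c_0\epsilon s}
$$
for $s\ge0$, $x\in\mathbb R^d$, $|\xi|\le1$, $0<\epsilon\le\epsilon_0$ and $|y|\le\epsilon$.

**(R)** The functions $A_\ell(t,\cdot)$, $B(t,\cdot)$ and $(A_\ell(t,\cdot)-A_\ell(t',\cdot))/(t-t')$ are bounded in $G^{1/\rho}$.

Condition (H) is part of the $\theta$-regularity assumed in [3, Hypothesis 2.1], where $N=\max\{2\theta,m\}$. To obtain it, keep only the upper bound there, set $\eta=0$, rename $\epsilon y$ as $y$, and take the compact set to be a large ball.

Throughout, we write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and
$$
\nu=\theta(1-\rho),\qquad \|u\|_{\tau,\mu}=\|\langle D\rangle^\mu e^{\tau\langle D\rangle^\rho}u\|_{L^2}.
$$

### Previous results

Gevrey well-posedness of (1), when $A$ has only real eigenvalues, goes back to Bronshtein [1]. Kajitani and Yuzawa [6] treated coefficients that are Hölder continuous in time. Colombini, Nishitani and Rauch [2] introduced $\theta$-regularity and constructed a symmetrizer that gives estimates uniform under spectral truncation. They showed that real eigenvalues imply $\theta$-regularity with $\theta=m-1$, and with $\theta=0$ if $A$ is also uniformly diagonalizable.

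For fully discrete schemes, Colombini and Rauch [4] treated $u_{tt}=a(t)u_{xx}$. The best result I know for general systems is that of Colombini, Nishitani and Rauch [3]. They assume $\theta$-regularity and (R), with $B$ continuous in time and
$$
\rho=\frac{1+6\theta}{2+6\theta}.
$$
They find $\sigma,a>0$ such that, for $h$ and $k/h$ small and $\tau_n=\sigma-at_n\ge0$,
$$
\|u^n\|_{\tau_n,-\nu}^2\le C\Big(\|g\|_{\sigma,\nu}^2+k\sum_{j<n}\|f^j\|_{\tau_j,-\nu}^2\Big).\tag{3}
$$
This is [3, Theorem 2.4]. If the coefficients are $C^1$ in time and $f=0$, they also prove [3, Theorem 2.5]
$$
\|u(t_n)-u^n\|_{\tau_n,-\nu}+h^\nu\|u(t_n)-u^n\|_{\tau_n,0}\le C(k+h)\|g\|_{\sigma,2+\nu}.\tag{4}
$$

I know of no other proof of these theorems. The proof in [3] imports from [2] a Gevrey conjugation theorem and estimates for the symmetrizer in the class $S^{2\nu}_{\rho-\nu,1-\rho+\nu}$. It combines them with the Weyl–Hörmander calculus, the sharp Gårding inequality, and a discrete energy identity with truncated weights.

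### What is new

We prove the following theorems without any of those tools. We assume only that
$$
\kappa:=\rho-\nu\ge\frac12,\qquad\text{that is,}\qquad \frac{1+2\theta}{2+2\theta}\le\rho<1.\tag{5}
$$

**Theorem 1 (stability).** *Assume (H), (R) and (5). There are $\sigma,a,\beta,C>0$ with the following property. Put $\tau_n=\sigma-at_n$. If $0<h\le1$, $0<k\le\beta h$ and $t_n\le\sigma/a$, then (2) determines $u^n$ uniquely, and for $|\mu|\le2$,*
$$
\|u^n\|_{\tau_n,\mu}^2\le C\Big(\|\Psi g\|_{\sigma,\mu+\nu}^2+k\sum_{j<n}\|\Psi f^j\|_{\tau_j,\mu+\nu-\rho/2}^2\Big).
$$

By a solution of (1) we mean a distributional solution that is continuous in time with values in some Sobolev space, possibly of negative order. This includes the solutions considered in [3].

**Theorem 2 (convergence).** *Assume in addition that the time difference quotients of $B$ are bounded in $G^{1/\rho}$ on compact time intervals. Let $f=0$, $f^j=0$ and $\|g\|_{\sigma,2+\nu}<\infty$. Then (1) has a unique solution on $[0,\sigma/a]$, and for $h,k,n$ as in Theorem 1,*
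$$
\|u(t_n)-u^n\|_{\tau_n,0}\le C(k+h)\|g\|_{\sigma,2+\nu}.
$$

These theorems contain those of [3]. The value of $\rho$ used there satisfies (5), and (5) gives $\nu\le\rho-\frac12\le\rho/2$. Hence Theorem 1 with $\mu=-\nu$ implies (3). The version of (3) with a supremum over $j$ follows from $nk\le\sigma/a$. Theorem 2 implies (4).

For $\theta\ge1$ there are three gains:

- The admissible Gevrey index rises from $(2+6\theta)/(1+6\theta)$ to $(2+2\theta)/(1+2\theta)$.
- The loss from data to solution is $\nu$ derivatives instead of $2\nu$.
- The error in $\|\cdot\|_{\tau_n,0}$ is $O(k+h)$ instead of $O((k+h)h^{-\nu})$.

These gains concern the scheme. We claim no new well-posedness result for (1).

### The idea, and credits

We localize to frequencies within $\langle\xi\rangle^{1/2}$ of $\xi$. There $G_h$, conjugated by the Gevrey weight, is multiplication by a matrix, up to an error of size $\langle\xi\rangle^\kappa$. By (H), the matrix recursion amplifies errors by $\langle\xi\rangle^\nu$, times an exponential that the decreasing weight absorbs. The weight lets errors act only for a time $1/(a\langle\xi\rangle^\rho)$. The product of these three quantities is $1/a$, which is small.

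To estimate $u^n$, we freeze both the matrix and the weight at the final time $t_n$. Thus the weight is never differenced in time, and no function of the matrix is differentiated in $t$, $x$ or $\xi$.

The use of $H$ to describe the conjugated operator comes from [2]. The localization is a wave packet transform in the spirit of Córdoba and Fefferman [5]; Tataru [9] used such transforms to conjugate hyperbolic operators. Decreasing weights are classical in this subject. Freezing in time comes from parabolic theory, whose methods are applied to weakly hyperbolic systems in [6]. Lemma 3 is a form of the Kreiss matrix theorem [7], and its proof follows LeVeque and Trefethen [8]. No result of these papers is assumed below.

## 2. Preliminaries

Times lie in $[0,1]$, and Sobolev indices $\mu$ lie in a fixed bounded set. Constants do not depend on these, nor on $h,k,n$, the radii $\tau,r$, or the parameter $a$, which is chosen last.

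We use the elementary inequalities
$$
\langle\zeta+\eta\rangle^\mu\le C\langle\eta\rangle^{|\mu|}\langle\zeta\rangle^\mu,\qquad |\langle\zeta+\eta\rangle^\rho-\langle\zeta\rangle^\rho|\le|\eta|^\rho,\tag{6}
$$
$$
k\sum_{j\ge1}e^{-\lambda t_j}\le\frac1\lambda\qquad(\lambda>0).\tag{7}
$$
On $\operatorname{supp}\psi$ we have $\langle\xi\rangle\le2/h$. In particular $|\nabla\psi(\xi)|\le C\langle\xi\rangle^{-1}$.

Each function $Q$ listed in (R) is a constant plus a function supported in a fixed ball. By integration by parts, the Fourier transform of the latter is at most $C^{n+1}n!^{1/\rho}|\eta|^{-n}$ for every $n$. Optimizing in $n$ gives the bound $Ce^{-|\eta|^\rho/C}$. We can therefore fix $0<\sigma\le\min\{1,\epsilon_0\}$ such that
$$
Q(x)=\int e^{ix\cdot\eta}\,\widehat Q(d\eta),\qquad \int e^{4\sigma|\eta|^\rho}\,|\widehat Q|(d\eta)\le C.\tag{8}
$$
Here $\widehat Q$ is a matrix-valued measure, with a point mass at $0$ for the constant.

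Multiplication by $e^{ix\cdot\eta}$ translates frequencies by $\eta$. So (6), (8) and Minkowski's inequality give
$$
\|Qu\|_{\tau,\mu}\le C\|u\|_{\tau,\mu}\qquad(0\le\tau\le3\sigma).\tag{9}
$$
In particular $\|G_h(t)\|_{L^2\to L^2}\le C/h$, and (2) is uniquely solvable when $k/h$ is small. It is clear from (2) that each $u^j$ has Fourier support in $\operatorname{supp}\psi$.

We need one fact about matrices.

**Lemma 3.** *Let $M$ be an $m\times m$ matrix with $k\|M\|\le\frac12$ and $\|e^{sM}\|\le Ke^{\gamma s}$ for $s\ge0$, where $\gamma\ge0$. Then $S=(I-\frac k2M)^{-1}(I+\frac k2M)$ satisfies*
$$
\|S^n\|\le4e^3mK\,e^{4\gamma nk}\qquad(n\ge0).
$$

*Proof.* Put $X=kM/2$ and $\delta=\min\{k\gamma/2,1/4\}$. Since $K\ge1$ and $\|X\|\le1/4$, we have $\|e^{sX}\|\le Ke^{\delta s}$.

Let $R=1+8\delta+1/(n+1)$. For $|z|\ge R$, the number $\omega=(z-1)/(z+1)$ satisfies
$$
\operatorname{Re}\omega=\frac{|z|^2-1}{|z+1|^2}\ge\frac{|z|-1}{|z|+1}>2\delta .
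$$
Thus $(\omega-X)^{-1}=\int_0^\infty e^{-s\omega}e^{sX}ds$ has norm at most $2K/\operatorname{Re}\omega$. Since $z-S=(z+1)(I-X)^{-1}(\omega-X)$, we obtain
$$
\|(z-S)^{-1}\|\le\frac{3K}{|z|-1}\le3K(n+1).
$$

For unit vectors $v,w$, put $\varphi(z)=((z-S)^{-1}v,w)$. On $|z|=R$, the real and imaginary parts of $\varphi$ are quotients of real trigonometric polynomials of degree at most $m$. Each is therefore constant or takes every value at most $2m$ times, so each has total variation at most $4m\max|\varphi|$. Hence $\oint|\varphi'|\,|dz|\le24mK(n+1)$. Cauchy's formula and an integration by parts give
$$
|(S^nv,w)|=\frac1{2\pi(n+1)}\Big|\oint_{|z|=R}z^{n+1}\varphi'(z)\,dz\Big|\le4mKR^{n+1}\le4mKe^{3+8\delta n}.\qquad\square
$$

## 3. Replacing the operator by a matrix

Choose $\phi_0\in C_0^\infty(\{|z|<1/2\})$ with $\|\phi_0\|_{L^2(\mathbb R^d)}=1$, and set
$$
\phi(\xi,\zeta)=\langle\zeta\rangle^{-d/4}\phi_0\Big(\frac{\xi-\zeta}{\langle\zeta\rangle^{1/2}}\Big).
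$$
On its support, $|\xi-\zeta|\le\frac12\langle\zeta\rangle^{1/2}$, so $\frac12\langle\zeta\rangle\le\langle\xi\rangle\le2\langle\zeta\rangle$. Differentiation gives $|\nabla_\zeta\phi|\le C\langle\zeta\rangle^{-d/4-1/2}$. Therefore
$$
\|\phi(\cdot,\zeta)\|_{L^2}=1,\qquad\|\nabla_\zeta\phi(\cdot,\zeta)\|_{L^2}\le C\langle\zeta\rangle^{-1/2}.\tag{10}
$$

Fix $\tau\in[0,\sigma]$. Define a transform $T$, and norms for functions of $(x,\xi)$, by
$$
(Tu)(x,\xi)=\big(\phi(\xi,D)e^{\tau\langle D\rangle^\rho}u\big)(x),\qquad [U]_{r,\mu}=\|\langle\xi\rangle^\mu e^{r\langle\xi\rangle^\rho}U\|_{L^2(dx\,d\xi)}.
$$
Here $\phi(\xi,D)$ is a Fourier multiplier depending on the parameter $\xi$. The matrix that will replace $G_h(t)$ is
$$
M(t)=M(t,x,\xi)=i\psi(\xi)^2H\big(t,x,\xi,\tau\nabla\langle\xi\rangle^\rho\big).
$$
It satisfies
$$
\|M(t)\|\le\frac Ch,\qquad \|M(t)-M(t')\|\le C|t-t'|\langle\xi\rangle,\qquad \|e^{sM(t)}\|\le C\langle\xi\rangle^\nu e^{c_0s\langle\xi\rangle^\rho}\quad(s\ge0).\tag{11}
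$$
The first two bounds follow from (R). For the third, recall that $H$ is linear in its third argument. Apply (H) at $\xi/\langle\xi\rangle$, with $\epsilon=\sigma\langle\xi\rangle^{\rho-1}$ and with $s\psi(\xi)^2\langle\xi\rangle$ in place of $s$.

**Lemma 4.** *Let $\tau,r\in[0,\sigma]$, and let $u\in L^2$ have compact Fourier support. Then*
$$
\|u\|_{\tau,\mu}\le C[Tu]_{0,\mu},\qquad [Tu]_{r,\mu}\le C\|u\|_{\tau+2r,\mu},\tag{12}
$$
$$
[TG_h(t)u-M(t)Tu]_{r,\mu}\le C\|u\|_{\tau+2r,\mu+\kappa}.\tag{13}
$$

*Proof.* Put $v=e^{\tau\langle D\rangle^\rho}u$, and let $\hat v$ be its unitary Fourier transform. For a scalar function $P(\xi,\zeta)$, Plancherel's theorem gives
$$
[P(\xi,D)v]_{r,\mu}^2=\int|\hat v(\zeta)|^2\int\langle\xi\rangle^{2\mu}e^{2r\langle\xi\rangle^\rho}|P(\xi,\zeta)|^2\,d\xi\,d\zeta.\tag{14}
$$
Taking $P=\phi$ proves (12). By (12) and (9), the term $T\Psi B\Psi u$ satisfies the bound in (13). We may therefore suppose that $B=0$.

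*Reduction to one Fourier mode.* Let $E(w)=\sum_{n\le N}w^n/n!$. For fixed $\ell$ and $\eta$, define functions of $\zeta$ by
$$
\begin{aligned}
w&=\tau\big(\langle\zeta+\eta\rangle^\rho-\langle\zeta\rangle^\rho\big),& p(\zeta)&=i\zeta_\ell\,\psi(\zeta+\eta)\psi(\zeta)\,e^{w},\\
w_0&=\tau\,\eta\cdot\nabla\langle\zeta\rangle^\rho,& q(\zeta)&=i\zeta_\ell\,\psi(\zeta)^2E(w_0).
\end{aligned}
$$
Insert (8) for each $A_\ell$. Moving $e^{ix\cdot\eta}$ to the left of a Fourier multiplier replaces $D$ by $D+\eta$. Also $\sum_{|\alpha|\le N}\eta^\alpha y^\alpha/\alpha!=E(\eta\cdot y)$. Hence
$$
TG_h(t)u-M(t)Tu=\sum_\ell\int\widehat A_\ell(t,d\eta)\,e^{ix\cdot\eta}P_{\ell,\eta}(\xi,D)v,\tag{15}
$$
where
$$
P_{\ell,\eta}(\xi,\zeta)=\phi(\xi,\zeta+\eta)p(\zeta)-\phi(\xi,\zeta)q(\xi).
$$

*Estimate for one mode.* Write $X\lesssim Y$ for $X\le C\langle\eta\rangle^CY$. Taylor's formula and (6) give
$$
|w|+|w_0|\lesssim\langle\zeta\rangle^{\rho-1},\qquad |w-w_0|+|\psi(\zeta+\eta)-\psi(\zeta)|\lesssim\langle\zeta\rangle^{-1}.
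$$
Moreover $|w|\le\sigma|\eta|^\rho$, and $(N+1)(1-\rho)\ge(\theta+1)(1-\rho)=1-\kappa$. Thus
$$
|e^w-E(w_0)|\le e^{|w|}|w|^{N+1}+|E(w)-E(w_0)|\lesssim e^{\sigma|\eta|^\rho}\langle\zeta\rangle^{\kappa-1}.
$$
It follows that
$$
|p(\zeta)|\le e^{\sigma|\eta|^\rho}\langle\zeta\rangle,\qquad |p(\zeta)-q(\zeta)|\lesssim e^{\sigma|\eta|^\rho}\langle\zeta\rangle^\kappa .
$$
We also have $|\nabla q|\lesssim1$, because $|\nabla\psi|+|\nabla w_0|\lesssim\langle\zeta\rangle^{-1}$. Now write
$$
P_{\ell,\eta}=\big(\phi(\xi,\zeta+\eta)-\phi(\xi,\zeta)\big)p(\zeta)+\phi(\xi,\zeta)\big(p(\zeta)-q(\zeta)\big)+\phi(\xi,\zeta)\big(q(\zeta)-q(\xi)\big).
$$
By (10) and (6), the first difference has $L^2(d\xi)$ norm $\lesssim\langle\zeta\rangle^{-1/2}$. In the last term, $|\xi-\zeta|\le\langle\zeta\rangle^{1/2}$. Since $\kappa\ge1/2$, we get
$$
\|P_{\ell,\eta}(\cdot,\zeta)\|_{L^2}\lesssim e^{\sigma|\eta|^\rho}\big(\langle\zeta\rangle^{1/2}+\langle\zeta\rangle^\kappa+\langle\zeta\rangle^{1/2}\big)\lesssim e^{\sigma|\eta|^\rho}\langle\zeta\rangle^\kappa .
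$$

Where $P_{\ell,\eta}\ne0$, the number $\langle\xi\rangle$ is within a factor $2$ of $\langle\zeta\rangle$ or of $\langle\zeta+\eta\rangle$. There (6) gives
$$
\langle\xi\rangle^\mu e^{r\langle\xi\rangle^\rho}\lesssim e^{2\sigma|\eta|^\rho}\langle\zeta\rangle^\mu e^{2r\langle\zeta\rangle^\rho}.
$$
By (14), therefore,
$$
[P_{\ell,\eta}(\xi,D)v]_{r,\mu}\le C\langle\eta\rangle^Ce^{3\sigma|\eta|^\rho}\|u\|_{\tau+2r,\mu+\kappa}.
$$
Minkowski's inequality in (15), together with (8), proves (13). $\square$

## 4. Proof of Theorem 1

Fix $\beta_0>0$ such that $k\le\beta_0h$ implies $k\|G_h(t)\|\le\frac12$ and $k\|M(t)\|\le\frac12$.

### Step 1: Duhamel's formula at a fixed radius

We show that there is a constant $b\ge1$ such that, for $k\le\beta_0h$, $0\le\tau\le\sigma$ and $bt_n\le\sigma$,
$$
\|u^n\|_{\tau,\mu}^2\le C\|u^0\|_{\tau+bt_n,\,\mu+\nu}^2+Ck\sum_{j<n}\Big(\|\bar u^j\|_{\tau+bt_{n-j},\,\mu+\rho/2}^2+\|\Psi f^j\|_{\tau+bt_{n-j},\,\mu+\nu-\rho/2}^2\Big).\tag{16}
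$$
We take $c=4c_0$ and $b=2(c+2)$.

Fix $n$ and $\tau$, and put $U^j=Tu^j$ and $M=M(t_n)$. Applying $T$ to (2) gives
$$
\frac{U^{j+1}-U^j}k=M\,\frac{U^{j+1}+U^j}2+F^j,
$$
where
$$
F^j=\big(TG_h(t_j)-M(t_j)T\big)\bar u^j+\big(M(t_j)-M(t_n)\big)T\bar u^j+T\Psi f^j .
$$
For each $(x,\xi)$ this is a recursion in $\mathbb C^m$ with a constant matrix. With $S$ as in Lemma 3, its solution is
$$
U^n=S^nU^0+k\sum_{j<n}S^{n-1-j}\big(I-\tfrac k2M\big)^{-1}F^j.
$$
Lemma 3 and (11) give $\|S^j\|\le C\langle\xi\rangle^\nu e^{ct_j\langle\xi\rangle^\rho}$. By the Cauchy–Schwarz inequality and (7) with $\lambda=2\langle\xi\rangle^\rho$,
$$
|U^n|^2\le C\langle\xi\rangle^{2\nu}e^{2ct_n\langle\xi\rangle^\rho}|U^0|^2+C\langle\xi\rangle^{2\nu-\rho}\,k\sum_{j<n}e^{2(c+1)t_{n-j}\langle\xi\rangle^\rho}|F^j|^2.
$$
Multiply by $\langle\xi\rangle^{2\mu}$, integrate in $(x,\xi)$, and use (12). With $\mu'=\mu+\nu-\rho/2$, we obtain
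$$
\|u^n\|_{\tau,\mu}^2\le C\|u^0\|_{\tau+bt_n,\,\mu+\nu}^2+Ck\sum_{j<n}[F^j]_{(c+1)t_{n-j},\,\mu'}^2.
$$

It remains to estimate $F^j$. Since $1-\rho\le\frac12\le\kappa$, (11) gives
$$
\|M(t_j)-M(t_n)\|\le C\langle\xi\rangle^{1-\rho}\,t_{n-j}\langle\xi\rangle^\rho\le C\langle\xi\rangle^\kappa e^{t_{n-j}\langle\xi\rangle^\rho}.
$$
Apply (13) to the first term of $F^j$ and (12) to the other two. The result is
$$
[F^j]_{(c+1)t_{n-j},\,\mu'}\le C\|\bar u^j\|_{\tau+bt_{n-j},\,\mu'+\kappa}+C\|\Psi f^j\|_{\tau+bt_{n-j},\,\mu'}.
$$
As $\mu'+\kappa=\mu+\rho/2$, this proves (16).

### Step 2: letting the radius decrease

Let $a\ge2b$, $\tau_n=\sigma-at_n$ and $\beta=\min\{\beta_0,1/(2a)\}$. If $k\le\beta h$, then $ak\langle\xi\rangle^\rho\le1$ on $\operatorname{supp}\psi$. So every $v$ with Fourier support there satisfies
$$
\|v\|_{\tau_j,\mu}\le e\|v\|_{\tau_{j+1},\mu},\qquad k\|v\|_{\sigma,\mu+\rho/2}^2\le\frac1a\|v\|_{\sigma,\mu}^2.\tag{17}
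$$
Also $\tau_n+bt_{n-j}\le\tau_j-\frac a2t_{n-j}$ for $n\ge j$. Hence (7), with $\lambda=a\langle\xi\rangle^\rho$, gives
$$
k\sum_{n>j}\|v\|_{\tau_n+bt_{n-j},\,\mu+\rho/2}^2\le\frac1a\|v\|_{\tau_j,\mu}^2.\tag{18}
$$

Fix $J$ with $t_J\le\sigma/a$, and define the finite quantities
$$
Y=k\sum_{j<J}\|\bar u^j\|_{\tau_j,\mu+\rho/2}^2,\qquad Z=\|u^0\|_{\sigma,\mu+\nu}^2+k\sum_{j<J}\|\Psi f^j\|_{\tau_j,\mu+\nu-\rho/2}^2.
$$
We claim that
$$
Y\le e^2k\sum_{n=0}^J\|u^n\|_{\tau_n,\mu+\rho/2}^2\le\frac{C_1}a(Y+Z),
$$
with $C_1$ independent of $a$. The first inequality, and the bound on the term $n=0$, follow from (17). For $n\ge1$, use (16) with $\tau=\tau_n$ and with $\mu+\rho/2$ in place of $\mu$. Then sum over $n$, exchange the sums, and apply (18) to each of $u^0$, $\bar u^j$ and $\Psi f^j$. This proves the claim.

Choose $a=2\max\{b,C_1\}$. Then $Y\le Z$. A final application of (16), with $n=J$ and $\tau=\tau_J$, gives
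$$
\|u^J\|_{\tau_J,\mu}^2\le C(Y+Z)\le2CZ.\qquad\square
$$

## 5. Proof of Theorem 2

Decreasing $\sigma$ at the outset, we may assume that (8) and (9) also hold for the difference quotients of $B$. Put $\Gamma=\|g\|_{\sigma,2+\nu}$. The facts we need about the exact solution follow from Theorem 1 by standard arguments, which we include.

**Existence.** For fixed $h$, the operator $G_h(t)$ is bounded on $L^2$ and Lipschitz in $t$. So as $k\to0$, the scheme converges to the solution of the ordinary differential equation $u_h'=G_hu_h$, $u_h(0)=\Psi g$. Theorem 1 with $\mu=2$ gives $\|u_h(t)\|_{\sigma-at,2}\le C\Gamma$.

The $u_h$ are therefore uniformly bounded and uniformly Lipschitz with values in $L^2$. Along a sequence $h\to0$, they converge weakly in $L^2$, for every $t$, to a Lipschitz function $u$ with
$$
\|u(t)\|_{\sigma-at,2}\le C\Gamma\qquad(0\le t\le\sigma/a).\tag{19}
$$
For $v\in H^1$ we have $G_h(t)^*v\to G(t)^*v$ in $L^2$, boundedly in $t$. Passing to the limit in the integrated equation shows that $u$ solves (1).

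**Uniqueness.** We use Holmgren's duality argument. The adjoint system $\partial_tv=G(t'-t)^*v$ satisfies our hypotheses, uniformly for $t'\in[0,1]$. Indeed, its coefficients have the same regularity, its Taylor polynomial is $-H(t'-t,x,\xi,-y)^*$, and $\|e^{-isH^*}\|=\|e^{isH}\|$.

By the existence result, there is $\delta>0$ such that every datum $v_0$ with $\hat v_0\in C_0^\infty$ gives a solution $v$ on $[0,\delta]$ that is bounded in every Sobolev space. If $w$ is the difference of two solutions of (1), then $(w(t),v(t'-t))$ is constant in $t$. Thus $w(t)=0$ implies $w(t')=0$ for $t\le t'\le t+\delta$. Since $w(0)=0$, we get $w=0$.

**The error.** Put $z^j=\frac12(u(t_j)+u(t_{j+1}))$. The sequence $\Psi u(t_j)-u^j$ solves (2) with zero initial datum and with $f^j$ replaced by
$$
d^j=\frac1k\int_{t_j}^{t_{j+1}}\big(G(t)u(t)-G(t_j)\Psi^2z^j\big)\,dt.
$$
The integrand equals
$$
\big(G(t)-G(t_j)\big)u(t)+G(t_j)\big(u(t)-z^j\big)+G(t_j)(I-\Psi^2)z^j.\tag{20}
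$$
On $[t_j,t_{j+1}]$, (19), (9) and the equation give
$$
\|u(t)\|_{\tau_{j+1},2}+\|\partial_tu(t)\|_{\tau_{j+1},1}\le C\Gamma .
$$
Since $\psi=1$ for $|\xi|\le1/h$, we also have $0\le1-\psi\le1-\psi^2\le h\langle\xi\rangle$. By (9), the three terms of (20) are therefore at most $Ck\Gamma$, $Ck\Gamma$ and $Ch\Gamma$ in the norm $\|\cdot\|_{\tau_{j+1},0}$. Then (17) gives
$$
\|\Psi d^j\|_{\tau_j,0}\le C(k+h)\Gamma.
$$

Apply Theorem 1 with $\mu=0$, recalling that $\nu\le\rho/2$ and $nk\le1$. We obtain
$$
\|\Psi u(t_n)-u^n\|_{\tau_n,0}\le C(k+h)\Gamma.
$$
Finally, $\|(I-\Psi)u(t_n)\|_{\tau_n,0}\le Ch\Gamma$ by (19). Adding the last two estimates proves the theorem. $\square$
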